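# Lowest unitary SL(2,C) invariants on graphs: asymptotics for almost all spins and all normals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large-spin asymptotic formula for the Lorentzian EPRL-KKL vertex amplitude on every 3-link-connected graph, with no assumption on the boundary normals. For spins outside an algebraic hypersurface that depends only on the graph, the critical points are finite in number and non-degenerate, and the non-compact directions contribute only exponentially small terms. The amplitude then has an expansion to all orders, with explicit leading coefficients. For the remaining spins we prove that an expansion in rational powers and logarithms still exists. The critical data are networks of geodesics in equilibrium in hyperbolic space. They need not be conformal twisted geometries: on $K_{4,4}$ we find Lorentzian critical points for an open set of spins which admit no such geometry.

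## 1 Introduction

The semiclassical interpretation of the EPRL spin foam model [1] rests on the large-spin behaviour of its vertex amplitude. For the 4-simplex, Barrett and collaborators found the critical points and recovered the Regge action [2]. Transitions between general spin networks require the extension of the vertex to arbitrary graphs, due to Kamiński, Kisielowski and Lewandowski (KKL) [3]. Donà and Speziale [4] gave an algorithm for its critical points and an asymptotic formula, which has recently been used to study causal structures [5].

That formula leaves three questions open for a general graph.

- **The Hessian.** It is assumed to be non-degenerate. Proofs are known to us only for geometric 4-simplices, due to Kamiński and Sahlmann [6], and to Kamiński and Pan with a cosmological constant [7].
- **Infinity.** The integration domain is not compact, and contributions from infinity are not estimated. This gap is pointed out in [6] already for the 4-simplex.
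- **The critical data.** The algorithm excludes coplanar normals. It suggests that multiple critical points signal the conformal twisted geometries of [8], but the authors stress that they have no theorem to this effect.

We answer the first two questions for almost all spins, on all graphs at once. Our main result, Theorem 1, attaches to each 3-link-connected graph $\Gamma$ with $N$ nodes a non-zero polynomial $P_\Gamma$ in the spins. If $P_\Gamma(j)\neq0$, then for *every* choice of normals there are at most $8^{N-1}$ critical points, and under $j\mapsto\lambda j$

$$
A(\lambda)\sim\lambda^{-3(N-1)}\sum_{c}e^{i\lambda S_c}\big(a_{c,0}+a_{c,1}\lambda^{-1}+\dots\big),\qquad a_{c,0}\neq0 .
$$

The idea is to avoid solving the critical point equations. We show instead that a degenerate Hessian, or a sequence of approximate solutions running to infinity, forces an algebraic relation among the spins. Some spins must be excluded, as an example will show. For those, Theorem 2 proves that an expansion still exists, with rational exponents and logarithms.

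The expectation in the third question turns out to be false. On every simple four-valent graph other than the 4-simplex, generic spins admit no conformal twisted geometry. Yet on $K_{4,4}$ an open set of spins carries pairs of Lorentzian critical points.

Several ingredients have precedents. The reduction of the Hessian to the group variables, and the description of its kernel by bivectors, follow [6]. Costantino and Marché [9] use infinitesimal rigidity as a hypothesis for trivalent SU(2) networks, and Barrett and Steele [10] distinguish generic from special spins for the $10j$ symbol. Our genericity argument is the one showing that a dual variety has positive codimension [11]. The argument at infinity is an elementary case of degeneration to a tree [12]. Theorem 2 is a Lorentzian counterpart of a theorem of Garoufalidis and van der Veen [13].

## 2 The coherent amplitude on a graph

Let $\Gamma$ have $N\ge2$ nodes and $L$ oriented links $\ell=(ab)$. Multiple links are allowed, loops are not. A *cut* is the set of links joining a non-empty proper subset of the nodes to its complement. We assume that every cut has at least three links.

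The spins $j_\ell$ are positive half-integers with integer sum at every node. The scale $\lambda$ is a positive integer, and the Immirzi parameter $\gamma$ is any real number. Set $\epsilon_{a\ell}=-1$ at the source of $\ell$ and $\epsilon_{b\ell}=+1$ at its target. Each end of a link carries a unit normal, which we encode in a frame $u_{c\ell}\in\mathrm{SU}(2)$:

$$
u_{c\ell}\,\sigma_3\,u_{c\ell}^{-1}=\epsilon_{c\ell}\;\vec n_{c\ell}\cdot\vec\sigma . \tag{1}
$$

The choice of frames for given normals affects only a global phase. The coherent amplitude is

$$
A(\lambda)=\int\prod_{a=2}^Ndh_a\prod_\ell W_{\lambda j_\ell}(g_\ell),\qquad g_\ell=(h_au_{a\ell})^{-1}h_bu_{b\ell},\qquad h_1=1, \tag{2}
$$

with $h_a\in\mathrm{SL}(2,\mathbb C)$ and

$$
W_j(g)=(2j+1)\int\frac{d\nu(w)}{\|wg\|^2}\left(\frac{\bar w_1\,(wg)_1}{\|wg\|}\right)^{2j}\|wg\|^{2i\gamma j}. \tag{3}
$$

Here $w$ is a unit row spinor and $d\nu$ is the invariant probability measure on $\mathbb{CP}^1$. Up to its global phase, (2) is the amplitude of [4, Sec. 2], after the substitution $w\propto z_{ab}^\dagger h_au_{a\ell}$.

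In the unitary representation $(\pi(g)f)(w)=f(wg)$, the lowest SU(2) subspace $V_j$ consists of homogeneous polynomials of degree $2j$ multiplied by $\|w\|^{2(i\gamma j-j-1)}$. The function $W_j$ is the diagonal matrix element of the polynomial $\sqrt{2j+1}\,w_1^{2j}$. Unit vectors $f,f'\in V_j$ are bounded by $\sqrt{2j+1}$ on unit spinors, hence

$$
|\langle f,\pi(g)f'\rangle|\le(2j+1)\,\Xi(g),\qquad \Xi(g):=\int\frac{d\nu(w)}{\|wg\|^2}=\frac{\rho}{\sinh\rho}, \tag{4}
$$

where $2\cosh\rho=\|g\|^2:=\mathrm{Tr}\,gg^\dagger$. Kamiński proved that $\prod_\ell(\cosh\rho_\ell)^{-1+1/(2L)}$ is integrable on every 3-link-connected graph [14, Thm. 2]. Therefore

$$
\int\prod_{a=2}^Ndh_a\prod_\ell\Xi(h_a^{-1}h_b)<\infty . \tag{5}
$$

### 2.1 Critical points

The critical point equations of [2, 4] say that the normals close and that every $g_\ell$ is diagonal:

$$
\sum_{\ell\ni c}j_\ell\,\vec n_{c\ell}=0,\qquad g_\ell=\mathrm{diag}(e^{\omega_\ell/2},e^{-\omega_\ell/2}),\qquad\omega_\ell=\beta_\ell+i\alpha_\ell . \tag{6}
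$$

We take (6) as the definition of a critical point, and count solutions modulo the signs $h_a\mapsto\pm h_a$. At a critical point the matrix

$$
B_\ell:=h_cu_{c\ell}\,\sigma_3\,(h_cu_{c\ell})^{-1},\qquad \mathrm{Tr}\,B_\ell^2=2,
$$

is the same at both ends of $\ell$. Closure becomes $\sum_{\ell\ni c}\epsilon_{c\ell}j_\ell B_\ell=0$. Equivalently,

$$
\sum_{\ell=(ab)}j_\ell\,\mathrm{Tr}\,B_\ell(X_b-X_a)=0\qquad\text{for all }X_1,\dots,X_N\in\mathfrak{sl}(2,\mathbb C). \tag{7}
$$

Two notions organize the analysis.

- A cut is **balanced** if $\sum\pm j_\ell=0$ over its links, for some choice of signs.
- A critical point is **rigid** if the conditions $X_b-X_a\in\mathbb C B_\ell$, for all $\ell=(ab)$, force all $X_a$ to be equal.

## 3 Saddle point analysis

### 3.1 A bound valid on the whole group

Write

$$
g=\begin{pmatrix}p&q\\ r&p'\end{pmatrix},\qquad \delta(g):=\frac{\max(|q|,|r|)}{\|g\|}.
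$$

The function $\delta$ is scale invariant and extends continuously to all non-zero matrices. It satisfies $\delta(g^{-1})=\delta(g)$.

**Lemma 1.** *For all $j$ and $g$,*

$$
|W_j(g)|\le(2j+1)\,\Xi(g)\,\big(1+\tfrac14\delta(g)^2\big)^{-j}.
$$

*Proof.* Put $v=wg/\|wg\|$, $\Phi=|w_1v_1|$ and $\mu=\max(|w_2|,|v_2|)$. Then $\Phi^2\le1-\mu^2$. The identity $w_1q=\|wg\|v_2-w_2p'$ gives $\Phi|q|\le2\mu\|g\|$. Eliminating $\mu$,

$$
\Phi^2\le\Big(1+\frac{|q|^2}{4\|g\|^2}\Big)^{-1}.
$$

Inserted in (3), this proves the bound with $|q|$ in place of $\max(|q|,|r|)$.

To obtain it with $|r|$, we show that $W_j(g^T)=W_j(g)$. Write $g=k\,b\,k'$ with $k,k'\in\mathrm{SU}(2)$ and $b$ diagonal. Since $b$ commutes with the diagonal U(1), its matrix elements in the orthonormal monomial basis of $V_j$ form a diagonal matrix $d_m(b)$. Thus

$$
W_j(g)=\sum_mD^j_{jm}(k)\,d_m(b)\,D^j_{mj}(k').
$$

In this basis $D^j(k^T)=D^j(k)^T$, so $g^T=k'^T\,b\,k^T$ gives the same sum. ∎

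The real part of the action controls only $q$. The transposition converts the oscillatory suppression in $r$ into an absolute bound, and this allows us to reach infinity.

### 3.2 Data that do not close

The next statement is familiar for coherent intertwiners [15].

**Lemma 2.** *If closure fails at a node, then $|A(\lambda)|\le Ce^{-\eta\lambda}$ for some $\eta>0$, uniformly for nearby normals.*

*Proof.* Identify $V_j$ and its dual with $\mathrm{Sym}^{2j}\mathbb C^2$. The states at that node form the vector $\psi=\bigotimes_\ell\zeta_\ell^{\otimes2\lambda j_\ell}$, with unit spinors obeying $\langle\zeta_\ell|\vec\sigma|\zeta_\ell\rangle=\vec n_{c\ell}$.

Invariance of the Haar measures lets us replace $\psi$ by its projection $\Pi\psi$ on the SU(2) invariants. Expand $\Pi\psi$ in an orthonormal product basis and use (4) and (5). This bounds $|A|$ by $\|\Pi\psi\|$ times a polynomial in $\lambda$.

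In this finite-dimensional representation $\Pi k=\Pi$ for all $k\in\mathrm{SL}(2,\mathbb C)$. Hence $\|\Pi\psi\|\le\prod_\ell\|k\zeta_\ell\|^{2\lambda j_\ell}$. Take $k=e^{-t\,\vec m\cdot\vec\sigma}$ with $\vec m=\sum_\ell j_\ell\vec n_{c\ell}\ne0$. The function $\sum_\ell j_\ell\log\|k\zeta_\ell\|$ vanishes at $t=0$ with derivative $-|\vec m|^2$. It is therefore negative for some small $t>0$, and remains so for nearby normals. ∎

### 3.3 Critical points at infinity

**Lemma 3.** *Suppose that no cut is balanced. Consider a sequence of frames converging to data that satisfy closure, and a sequence of group elements $(h_a)$ along which $\delta(g_\ell)\to0$ for every $\ell$. Then the $h_a$ are bounded.*

*Proof.* Suppose not. Along a subsequence, $\max_{c,c'}\|h_c^{-1}h_{c'}\|$ is attained at a fixed pair $(o,o')$ and tends to infinity. A common left multiplication leaves the $g_\ell$ unchanged, so we may set $h_o=1$ instead of $h_1=1$.

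Pass to a further subsequence. The nodes then split into a set $\mathcal C$, on which $h_c$ converges, and its complement, on which $\|h_c\|\to\infty$ and $h_c/\|h_c\|$ tends to a rank-one matrix $E_c$. We have $o\in\mathcal C$ and $o'\notin\mathcal C$.

All the $E_c$ have the same image. Indeed, maximality gives $\|h_{o'}^{-1}h_c\|\le\|h_{o'}\|$. The inverse of a unimodular matrix is its adjugate, so dividing by $\|h_{o'}\|\,\|h_c\|$ yields

$$
\mathrm{adj}(E_{o'})\,E_c=0 .
$$

The kernel of $\mathrm{adj}(E_{o'})$ is the image of $E_{o'}$. Call this line $\xi$.

For $c\in\mathcal C$, evaluate $M_{c\ell}=h_c(\vec n_{c\ell}\cdot\vec\sigma)h_c^{-1}$ in the limit. If both ends of $\ell=(ab)$ lie in $\mathcal C$, the limit of $g_\ell$ is diagonal, and so $M_{a\ell}+M_{b\ell}=0$.

If $\ell$ joins $c\in\mathcal C$ to $c'\notin\mathcal C$, then

$$
g_\ell^{\pm1}/\|h_{c'}\|\;\longrightarrow\;(h_cu_{c\ell})^{-1}E_{c'}\,u_{c'\ell}.
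$$

The limit has rank one and $\delta=0$, so its image is a coordinate axis. By (1), $\xi$ is then an eigenline of $M_{c\ell}$, with eigenvalue $\pm1$.

Now add the closure conditions $\sum_{\ell\ni c}j_\ell M_{c\ell}=0$ over $c\in\mathcal C$. The internal links cancel. Applying what remains to $\xi$ gives $\sum\pm j_\ell=0$ on the cut defined by $\mathcal C$, a contradiction. ∎

### 3.4 The reduced Hessian

Fix a critical point and consider one link. Set

$$
\kappa=1+i\gamma,\qquad\Delta(\beta)=\cosh\beta+i\gamma\sinh\beta,
$$

and use the coordinate $w\propto(1,y)$ with $y=e^{\omega/2}z$. The integrand of (3) is $e^{js}$ times a smooth density, equal to $d^2z/\pi$ at the critical $g$ and $z=0$. Here

$$
s=2\log(p+yr)-\bar\kappa\log\big(|p+yr|^2+|q+yp'|^2\big)-\kappa\log(1+|y|^2).
$$

Up to third order in the displacement from the critical point,

$$
s=2i\,\mathrm{Im}\big[\kappa(\log p+zr)\big]-\bar\kappa e^{-\beta}|q+z|^2-\kappa e^{\beta}|z|^2 .
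$$

The coefficient of $|z|^2$ is $-2\Delta(\beta)$, which has negative real part. Eliminating $z$ and $\bar z$ by stationarity leaves

$$
2i\,\mathrm{Im}(\kappa\log p)-\frac{|\kappa|^2(|q|^2+|r|^2)+2i\bar\kappa e^{-\beta}\,\mathrm{Im}(\kappa qr)}{2\Delta(\beta)} .
$$

Since $p^2=(p/p')(1+qr)$, this equals $i\,\mathrm{Im}[\kappa\log(p/p')]+\mathcal Q_\beta(q,r)$ to the same order, where

$$
\mathcal Q_\beta(q,r)=\frac{2i\Delta'(\beta)\,\mathrm{Im}(\kappa qr)-|\kappa|^2(|q|^2+|r|^2)}{2\Delta(\beta)} . \tag{8}
$$

Using $\mathrm{Im}(\Delta'\bar\Delta)=\gamma$, we find

$$
\mathrm{Re}\,\mathcal Q_\beta=-\frac{|\kappa|^2\cosh\beta\,(|q|^2+|r|^2)+2\gamma\,\mathrm{Im}(\kappa qr)}{2|\Delta(\beta)|^2}. \tag{9}
$$

This is negative definite, because $|\gamma|<|\kappa|$.

Now vary $h_a\mapsto e^{X_a}h_a$ with $X_1=0$. Let $k_\ell=h_au_{a\ell}$ and $Y_\ell=k_\ell^{-1}(X_b-X_a)k_\ell$. To first order,

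$$
q_\ell=e^{-\omega_\ell/2}(Y_\ell)_{12},\qquad r_\ell=e^{\omega_\ell/2}(Y_\ell)_{21}. \tag{10}
$$

To second order, the Baker–Campbell–Hausdorff formula gives

$$
\log(p_\ell/p_\ell')=\omega_\ell+\mathrm{Tr}\,B_\ell\big(X_b-X_a-\tfrac12[X_a,X_b]\big).
$$

In the total action $\sum_\ell j_\ell s_\ell$ the linear terms cancel by (7). The constant term is $i\sum_\ell j_\ell(\alpha_\ell+\gamma\beta_\ell)$. The reduced quadratic term is

$$
Q(X)=\sum_{\ell=(ab)}j_\ell\Big\{\mathcal Q_{\beta_\ell}(q_\ell,r_\ell)-\tfrac i2\,\mathrm{Im}\big(\kappa\,\mathrm{Tr}\,B_\ell[X_a,X_b]\big)\Big\}. \tag{11}
$$

**Lemma 4.** *A rigid critical point is isolated. At such a point $\mathrm{Re}\,Q$ is negative definite, and the Hessian in all the variables $(X,z)$ is non-degenerate.*

*Proof.* The two quantities (10) vanish exactly when $X_b-X_a\in\mathbb CB_\ell$. Rigidity therefore says that $h\mapsto(q_\ell,r_\ell)_\ell$ has injective differential, so the zero is isolated. By (9) and (11), $\mathrm{Re}\,Q$ is negative definite, and so $Q$ is non-degenerate. The full Hessian has an invertible $z$-block, with Schur complement given by $Q$. ∎

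## 4 Rigidity for generic spins

**Proposition 5.** *There is a non-zero homogeneous polynomial $P_\Gamma\in\mathbb Z[j_1,\dots,j_L]$, independent of $\gamma$, with the following property. If $P_\Gamma(j)\neq0$, then no cut is balanced and every critical point, for every choice of normals, is rigid.*

*Proof.* Let $Z$ be the complex algebraic variety of tuples $(j,B,X,t)$, with $j\in\mathbb C^L$, $t\in\mathbb C^L\setminus\{0\}$ and $B_\ell,X_a\in\mathfrak{sl}(2,\mathbb C)$, such that

$$
\mathrm{Tr}\,B_\ell^2=2,\qquad\sum_{\ell\ni c}\epsilon_{c\ell}j_\ell B_\ell=0,\qquad X_b-X_a=t_\ell B_\ell . \tag{12}
$$

A non-rigid critical point gives a point of $Z$, since on a connected graph a non-constant $X$ has $t\ne0$. We claim that $Z$ projects into a hypersurface in the space of spins.

The identity (7) holds on $Z$. Applied to $X$ itself, it gives

$$
\sum_\ell j_\ell t_\ell=0 . \tag{13}
$$

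Next take a smooth curve in $Z$, and apply (7) to the derivative $\dot X$. We have $\dot X_b-\dot X_a=\dot t_\ell B_\ell+t_\ell\dot B_\ell$ and $\mathrm{Tr}\,B_\ell\dot B_\ell=0$. Hence $\sum_\ell j_\ell\dot t_\ell=0$. Subtracting this from the derivative of (13),

$$
\sum_\ell t_\ell\,dj_\ell=0\quad\text{on every smooth stratum of }Z .
$$

As $t\neq0$, the projection to $j$ is nowhere a submersion on any stratum. By Sard's theorem its image has measure zero. By Chevalley's theorem the image is constructible, and it is defined over $\mathbb Q$. It is also invariant under rescaling of $j$. Hence a non-zero homogeneous integer polynomial vanishes on it.

Multiply this polynomial by the finitely many linear forms $\sum\pm j_\ell$ associated with the cuts. ∎

The polynomial can be obtained from (12) by elimination. Among the order $J^L$ spin assignments with all $j_\ell\le J$, only $O(J^{L-1})$ are zeros of $P_\Gamma$.

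## 5 General asymptotic formulae

Let $dX$ be the Lebesgue measure that the Haar measure induces on $\mathfrak{sl}(2,\mathbb C)^{N-1}$.

**Theorem 1.** *Let $\Gamma$ be 3-link-connected, $\gamma\in\mathbb R$ and $P_\Gamma(j)\ne0$. The following hold for every choice of normals.*

1. *There are at most $8^{N-1}$ critical points, and all are non-degenerate.*
2. *If there are none, $A(\lambda)=O(e^{-\eta\lambda})$ for some $\eta>0$.*
3. *Otherwise, for every $M\ge1$,*

$$
A(\lambda)=\lambda^{-3(N-1)}\Big[\sum_ce^{i\lambda S_c}\sum_{m=0}^{M-1}a_{c,m}\lambda^{-m}+O(\lambda^{-M})\Big]. \tag{14}
$$

*With $Q_c$ the quadratic form (11) at the critical point $c$, the phases and leading coefficients are*

$$
S_c=\sum_\ell j_\ell(\alpha_\ell+\gamma\beta_\ell),\qquad
a_{c,0}=\frac{2^{N-1}\int e^{Q_c(X)}\,dX}{\prod_\ell(\cosh\beta_\ell+i\gamma\sinh\beta_\ell)}\neq0 . \tag{15}
$$

*Moreover, $|A(\lambda)|\le C\lambda^{-3(N-1)}$ with a constant $C$ independent of the normals.*

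*Proof.* If closure fails, Lemma 2 applies. Assume that it holds.

*Finiteness.* By Proposition 5 and Lemma 3 the critical set is compact. By Proposition 5 and Lemma 4 its points are isolated and non-degenerate, so it is finite.

To count them, replace $h_a^{-1}$ by $\mathrm{adj}\,h_a$ and regard $h_a$ as a point of $\mathbb{CP}^3$. Choose affine charts containing all critical points. The equations $q_\ell=r_\ell=0$ then have degree at most two in $3(N-1)$ complex variables. By Bézout's inequality [16] they have at most $2^{3(N-1)}$ isolated solutions.

*Localization.* Let $U$ be any open neighbourhood of the critical set, with $U$ empty allowed if that set is empty. There is $\delta_0>0$ such that $\max_\ell\delta(g_\ell)\ge\delta_0$ outside $U$, also for all sufficiently close boundary data. Otherwise Lemma 3 would produce a sequence outside $U$ converging to a critical point.

By Lemma 1 and (5), the integral outside $U$ is exponentially small. This proves statement 2. Inside a small $U$ the densities in (3) are bounded, and the remaining factor has modulus at most $|w_1|^{2\lambda j_\ell}$. So we may also cut off each $w$ to a small neighbourhood of $z=0$, with an exponentially small error.

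*Stationary phase.* We are left with finitely many compactly supported integrals in $6(N-1)+2L$ real variables. Each has a smooth action with non-positive real part and a single, non-degenerate stationary point, where the real part vanishes. The stationary phase theorem for complex phases [17, Thm. 7.7.5] gives (14).

The leading coefficient is a Gaussian integral, which we evaluate first in $z$ and then in $X$. Each link gives

$$
\frac{2\lambda j_\ell+1}{2\lambda j_\ell\,\Delta(\beta_\ell)}\;\longrightarrow\;\frac1{\Delta(\beta_\ell)} .
$$

The group variables give $\lambda^{-3(N-1)}\int e^{Q_c}dX$. This integral converges absolutely by Lemma 4. It is a non-zero multiple of $\det(-Q_c)^{-1/2}$, and it fixes the branch of the square root. The $2^{N-1}$ sign choices contribute equally, because the spins have integer sum at each node.

*Uniformity.* Lemma 2 and the localization are uniform near any given boundary data. Stationary phase with parameters [17, Thm. 7.7.12] bounds the remaining contributions by $C\lambda^{-3(N-1)}$ near those data. The space $\mathrm{SU}(2)^{2L}$ of frames is compact, so finitely many neighbourhoods suffice. ∎

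The proof of statements 1–3 uses only that no cut is balanced and that the critical points of the given data are rigid. They therefore hold also on $P_\Gamma=0$ whenever these two conditions are met.

Without any condition the exponent can change, but the following remains true.

**Theorem 2.** *Let $\Gamma$ be 3-link-connected, and let the spins, the normals and $\gamma$ be arbitrary. There are a finite set $\mathcal S\subset\mathbb R$, integers $D\ge1$ and $K\ge0$, and coefficients $a_{S,m,k}$, possibly all zero, such that*

$$
A(\lambda)\sim\sum_{S\in\mathcal S}e^{i\lambda S}\sum_{m\ge-LD}\;\sum_{k=0}^K a_{S,m,k}\,\lambda^{-m/D}(\log\lambda)^k .
$$

This includes non-isolated critical sets and contributions from infinity. The proof is in Appendix A.

## 6 Geometric reconstruction

### 6.1 Networks in hyperbolic space

Represent hyperbolic space $H^3$ by the positive Hermitian matrices of unit determinant. A critical point defines points $x_a=h_ah_a^\dagger$. For each link, $\tau\mapsto k_\ell e^{\tau\sigma_3}k_\ell^\dagger$ is a unit-speed geodesic. It passes through $x_a$ at $\tau=0$ and through $x_b$ at $\tau=\beta_\ell$. Its tangent at either end is

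$$
T_{c\ell}=\epsilon_{c\ell}\,h_c(\vec n_{c\ell}\cdot\vec\sigma)h_c^\dagger . \tag{16}
$$

Closure reads $\sum_{\ell\ni c}\epsilon_{c\ell}j_\ell T_{c\ell}=0$. It says that forces of magnitude $j_\ell$ along the geodesics are in equilibrium at every node.

Conversely, take any points and oriented geodesics in equilibrium, and move $x_1$ to the identity. Choose $h_a$ with $h_ah_a^\dagger=x_a$, and define the normals by (16). Then $h_au_{a\ell}$ and $h_bu_{b\ell}$ map the standard oriented geodesic onto the same one, so $g_\ell$ is diagonal. Hence *the critical data of any graph are exactly those of the equilibrium networks in $H^3$.*

Vector geometries correspond to networks in which all points coincide. At the other extreme, if no $\beta_\ell$ vanishes, equilibrium means that $x$ is a stationary point of

$$
\mathcal E_j(x)=\sum_{\ell=(ab)}\mathrm{sgn}(\beta_\ell)\,j_\ell\,d(x_a,x_b). \tag{17}
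$$

The map $h_a\mapsto(h_a^\dagger)^{-1}$ preserves (6), fixes $\alpha_\ell$ and reverses $\beta_\ell$. Critical points with a non-zero boost therefore come in pairs, with phases $\sum_\ell j_\ell\alpha_\ell\pm\gamma\sum_\ell j_\ell\beta_\ell$.

Theorem 1 is not vacuous on any graph: Appendix B shows that there is always an open cone of spins admitting critical points.

### 6.2 The action as a function of the areas

The areas of a generic 4-simplex fix its dihedral angles up to finitely many choices. The same is true of the boosts on every graph. In this subsection and the next, the spins range over positive real numbers.

**Proposition 6.** *Near any $j$ outside a semialgebraic set of dimension less than $L$, the boost vectors of all critical points, for all normals, are given by finitely many analytic functions $\beta^{(i)}(j)$. The actions $S^{(i)}(j)=\sum_\ell j_\ell\beta_\ell^{(i)}(j)$ satisfy $\partial S^{(i)}/\partial j_\ell=\beta^{(i)}_\ell$.*

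*Proof.* The solutions $(j,u,h)$ of (6) form a semialgebraic set $\mathcal K$. Along a smooth curve in $\mathcal K$,

$$
\dot\omega_\ell=\mathrm{Tr}\,B_\ell(\dot h_bh_b^{-1}-\dot h_ah_a^{-1})+\mathrm{Tr}\,\sigma_3(u_{b\ell}^{-1}\dot u_{b\ell}-u_{a\ell}^{-1}\dot u_{a\ell}).
$$

The last term is imaginary. So (7) gives the Schläfli identity $\sum_\ell j_\ell\,d\beta_\ell=0$ on each smooth stratum. Its exterior derivative is $\sum_\ell dj_\ell\wedge d\beta_\ell=0$, and hence the map to $(j,\beta)$ has rank at most $L$.

The image of $\mathcal K$ under $(j,e^\beta)$ is thus semialgebraic of dimension at most $L$. By cell decomposition and semialgebraic choice [18], away from a lower-dimensional set of spins it is a finite union of analytic graphs, each with an analytic lift to $\mathcal K$. Pulling back the Schläfli identity gives the formula for the derivative. ∎

### 6.3 Conformal twisted geometries

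On a four-valent graph, a conformal twisted geometry assigns non-degenerate tetrahedra to the nodes. The two triangles on each link have equal areas and angles, and so are congruent [4, 8].

**Proposition 7.** *Let $\Gamma$ be connected, simple, four-valent and different from $K_5$. The spins of its conformal twisted geometries lie in a semialgebraic set of dimension less than $L=2N$. If $\Gamma$ has no triangles, the dimension is at most $3N/2$.*

*Proof.* Glue the tetrahedra by isometries of their faces. There are finitely many gluing patterns. Each of the $6N$ edges lies in two faces, so a pattern groups the edges into cycles with a common length.

A cycle of $k$ edges traces a closed non-backtracking walk of length $k$ in $\Gamma$. Thus $k\ge3$, and $k\ge4$ if there are no triangles. If all cycles have $k=3$, any two neighbours of a node are adjacent, and $\Gamma=K_5$.

Otherwise there are fewer than $2N$ edge lengths, and at most $3N/2$ in the triangle-free case. They determine the spins by Heron's formula. ∎

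## 7 Examples

### 7.1 The graph $K_{4,4}$: Lorentzian critical points without angle matching

Realize $K_{4,4}$ on the vertices $v\in\{\pm1\}^3$ of a cube, with the twelve edges and the four long diagonals as links. Stresses on bipartite frameworks are classical [19], and we need only the following one.

Place the nodes at $x_v=(2,v)$ on the unit hyperboloid, in signature $(-+++)$. Then $C_\ell:=\cosh d(x_a,x_b)$ equals $3$ on the edges and $7$ on the diagonals. Take $\mu_\ell=1$ on the edges and $\mu_\ell=-1$ on the diagonals. At each node,

$$
\sum_b\mu_{ab}\,x_b=2x_a .
$$

So $x$ is a stationary point of (17), with signs $\mu_\ell$ and spins $j_\ell=\sqrt{C_\ell^2-1}$.

Let $\xi_a$ be tangent vectors at the points $x_a$. Along the geodesics they generate, the second variation of (17) is

$$
\mathcal H=2\sum_a\xi_a^2-\sum_{\ell=(ab)}\mu_\ell\Big[2\,\xi_a\cdot\xi_b+\frac{C_\ell}{C_\ell^2-1}\,(\xi_a\cdot x_b+x_a\cdot\xi_b)^2\Big].
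$$

The three coordinate reflections split $\mathcal H$ into eight blocks. These are labelled by the characters $\chi$ of $\{\pm1\}^3$, with value $\chi_i=\pm1$ on the $i$-th reflection. In each block,

$$
\xi_v=\chi(v)\big(\tfrac12\Sigma,\;v_1y_1,\;v_2y_2,\;v_3y_3\big),\qquad\Sigma=y_1+y_2+y_3 .
$$

Writing $\chi_*=\chi_1\chi_2\chi_3$, substitution gives

$$
\frac{\mathcal H}{8}=\Big(2-\sum_i\chi_i\Big)\Big(|y|^2-\frac{\Sigma^2}4\Big)+\sum_i\frac{\chi_i-3}{2}\,y_i^2-\chi_*\Big(|y|^2+\frac{\Sigma^2}4\Big)+\frac7{12}(1+\chi_*)\Sigma^2 .
$$

Up to permutations there are four cases.

| $\chi$ | number of blocks | $\mathcal H/8$ | nullity |
|---|---|---|---|
| $+++$ | 1 | $-3\lvert y\rvert^2+\frac76\Sigma^2$ | 0 |
| $-++$ | 3 | $y_2^2+y_3^2$ | 1 |
| $--+$ | 3 | $y_3^2+\frac16\Sigma^2$ | 1 |
| $---$ | 1 | $4\lvert y\rvert^2-\Sigma^2$ | 0 |

The kernel has dimension six, so it consists exactly of the infinitesimal isometries. We apply the implicit function theorem on a slice transverse to them. Every spin assignment in an open cone of $\mathbb R^{16}$ then admits an equilibrium network close to the cube. Its sixteen boosts are non-zero, and the normals at each node are not coplanar.

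By Proposition 7, the spins of conformal twisted geometries on $K_{4,4}$ fill at most twelve dimensions. Removing a closed set of lower dimension from the cone, we obtain the following.

**Corollary 8.** *On $K_{4,4}$ there is an open cone of spins for which $P_\Gamma\ne0$ and no conformal twisted geometry exists, while suitable non-coplanar normals have a pair of critical points with non-zero boosts on all links.*

These pairs contribute to (14) at order $\lambda^{-21}$. They occur on an open set of spins, so they are not the isolated numerical coincidences allowed for in [4].

### 7.2 The dipole: some spins must be excluded

Take two nodes joined by four links of equal spin, two oriented each way, with all frames equal to the identity. The only cut is balanced. Since $W_j(h^{-1})=\overline{W_j(h)}$,

$$
A(\lambda)=\int dh\,|W_{\lambda j}(h)|^4 .
$$

Consider the region $|q|,|r|\le\lambda^{-1/2}$ and $|\log p|\le1$. There, rescaling $z$ by $\lambda^{-1/2}$ in Section 3.4 gives

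$$
|W_{\lambda j}|=|\Delta(\beta)|^{-1}e^{\lambda j\,\mathrm{Re}\,\mathcal Q_\beta(q,r)}+o(1)
$$

uniformly. The passage to the limit is dominated by the factor $|w_1|^{2\lambda j}$. Thus $|W_{\lambda j}|$ is bounded below on a region of volume of order $\lambda^{-2}$. It follows that $A(\lambda)\ge\mathrm{const}\cdot\lambda^{-2}$, which exceeds the generic order $\lambda^{-3}$.

## 8 Conclusions

For almost all spins, the saddle point expansion of the Lorentzian EPRL-KKL vertex holds on every 3-link-connected graph and for all normals, coplanar or not. The two possible obstructions, degenerate Hessians and critical points at infinity, are both confined to a hypersurface in the space of spins. On that hypersurface an expansion still exists.

The geometry selected by the amplitude is an equilibrium network in hyperbolic space, with a Regge-like action obeying a Schläfli identity. Angle matching is not necessary for Lorentzian critical points. This strengthens the concern raised in [4] that the generalized vertex admits more than Regge geometries.

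Some questions remain. We have no closed formula for $P_\Gamma$, and symmetric spin assignments often lie in its zero set. For those, Theorem 2 does not compute the leading exponent. Finally, every critical point contributes a non-zero term to (14), but we have not excluded cancellations between critical points with the same phase.

## Appendix A. Expansion for arbitrary boundary data

We prove Theorem 2 by resolution of singularities, following the method of [20, 21].

**Reduction to monomials.** By (2) and (3),

$$
A(\lambda)=\prod_\ell(2\lambda j_\ell+1)\int_YF^\lambda R^{(i\gamma-1)\lambda}\,\Omega,\qquad Y=\mathrm{SL}(2,\mathbb C)^{N-1}\times(\mathbb{CP}^1)^L,
$$

where

$$
F=\prod_\ell\big(\bar w_{\ell,1}\,(w_\ell g_\ell)_1\big)^{2j_\ell},\qquad R=\prod_\ell\|w_\ell g_\ell\|^{2j_\ell}.
$$

On the real algebraic manifold $Y$, the functions $F$ and $R^2$ are rational, and $|F|\le R$. The measure $\Omega$ is the absolute value of a rational volume form. It has finite mass by (5).

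Compactify $Y$ and apply Hironaka's theorem [20]. We obtain a compact real-analytic manifold that agrees with $Y$ up to null sets. Near each of its points there are coordinates $x$ in which $F$, $R^2$ and the form defining $\Omega$ are Laurent monomials times non-vanishing analytic functions. For the complex function $F$, one makes the squared modulus of its numerator monomial. The real and imaginary parts are then bounded by a monomial, and hence divisible by it.

By a partition of unity it suffices to treat smooth cut-offs with arbitrarily small support around $x=0$, on one orthant $x_i\ge0$. Since the mass is finite, the density of $\Omega$ has non-negative integer exponents, and it is smooth on the closed orthant. Since $|F|/R$ is bounded, it extends continuously to the closed orthant.

If $|F|/R<1$ at the origin, the contribution is exponentially small. Otherwise $F$ and $R$ have the same exponents $k_i$. The integrand is then a smooth amplitude times $e^{\lambda S}$, with

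$$
S=i\gamma\sum_ik_i\log x_i+S_0(x).
$$

Here $S_0$ is analytic, $\mathrm{Re}\,S_0\le0$ on the orthant, and $\mathrm{Re}\,S_0(0)=0$.

Suppose that $\gamma k_i\ne0$ for some $i$. Then $x_i\partial_iS$ is smooth and non-zero near the origin. Repeated integration by parts with $(x_i\partial_iS)^{-1}x_i\partial_i$ produces no boundary terms, and gives $O(\lambda^{-\infty})$.

In the remaining case $S=S_0$, and we extract the phase $e^{\lambda S_0(0)}$. If $S_0$ is constant we are done. If not, we resolve $S_0-S_0(0)$ together with the coordinates $x_i$. A small neighbourhood of the origin lifts to a small neighbourhood of a compact fibre, on which $S_0-S_0(0)$ vanishes. We are left with finitely many integrals

$$
J_\phi(\lambda)=\int_{x\ge0}\phi\,e^{\lambda T}dx,\qquad T=x^mU(x).
$$

Here $m\ne0$ is a multi-index, $U$ is analytic with $U(0)\neq0$, $\mathrm{Re}\,T\le0$ on the orthant, and $\phi$ is smooth with small support. Every such integral is bounded for $\lambda\ge1$.

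**An Euler equation.** Let $\theta=\lambda\partial_\lambda$. For each $i$ with $m_i>0$,

$$
T=v_i\,x_i\partial_iT,\qquad v_i=\frac{U}{m_iU+x_i\partial_iU}=\frac1{m_i}+O(x_i).
$$

Integration by parts gives $\theta J_\phi=-J_{\partial_i(x_iv_i\phi)}$. Consequently, for any multi-index $n$,

$$
\Big(\theta+\frac{n_i+1}{m_i}\Big)J_{x^n\phi}=J_{x_ix^n\phi'}
$$

with a new smooth amplitude $\phi'$. Define

$$
b_M(\theta)=\prod_{i:\,m_i>0}\ \prod_{k=1}^{Mm_i}\Big(\theta+\frac k{m_i}\Big).
$$

Iterating, we obtain a smooth $\phi''$ such that

$$
b_M(\theta)J_\phi=J_{T^M\phi''}=\partial_\lambda^MJ_{\phi''}=\lambda^{-M}\,\theta(\theta-1)\cdots(\theta-M+1)J_{\phi''}=O(\lambda^{-M}).
$$

The last step holds because $\theta$ maps each $J_\phi$ to another integral of the same kind.

Integrate this Euler equation one factor at a time. Up to $O(\lambda^{-M+\varepsilon})$, for any $\varepsilon>0$, the function $J_\phi$ is a finite sum of terms $\lambda^{-k/m_i}(\log\lambda)^l$. The power $l$ is less than the multiplicity of the corresponding root of $b_M$, which is at most $\dim Y$.

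Since $M$ is arbitrary, $J_\phi$ has a complete expansion. Adding the finitely many contributions and multiplying by the polynomial prefactor proves Theorem 2. ∎

## Appendix B. Every graph has an open cone of critical spins

A *flow* assigns vectors $\vec b_\ell\in\mathbb R^3$ to the links, with $\sum_{\ell\ni c}\epsilon_{c\ell}\vec b_\ell=0$ at every node. A flow with no zero entry gives the critical point $h_a=1$, with $j_\ell=|\vec b_\ell|$ and $\vec n_{c\ell}=\epsilon_{c\ell}\vec b_\ell/j_\ell$. It is enough to show that the polynomial map $\vec b\mapsto(|\vec b_\ell|^2)_\ell$ is a submersion at some flow, and hence at generic flows.

By Mader's theorem [22], every 3-link-connected graph is obtained from two nodes joined by three links through operations that preserve 3-link-connectivity. Each operation subdivides zero, one or two distinct links, and adds a link incident to every new node. Loops are allowed at intermediate stages. For the initial graph the claim says that the three sides of a triangle vary independently.

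For the inductive step, start from a generic flow $\vec b$ on the old graph. Add $\varepsilon\vec v$ along a cycle through the new link, and regard $(\vec b,\vec v)$ as the variables. The squared lengths of the new flow are linearly equivalent to:

- those on the old links, taking one half of each subdivided link;
- the quantity $|\vec v|^2$;
- for each subdivided link $e$, the difference of the squared lengths on its two halves, divided by $\varepsilon$.

As $\varepsilon\to0$ these tend to $|\vec b_\ell|^2$, $|\vec v|^2$ and $\pm2\,\vec b_e\cdot\vec v$. The limiting Jacobian is block triangular. It has full rank when $\vec v$ and the at most two vectors $\vec b_e$ are linearly independent.

This holds generically. In a 3-link-connected graph each of two distinct links lies on a cycle avoiding the other, so their flow values can be prescribed freely. Full rank persists for small $\varepsilon\ne0$. ∎
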